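\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kT}{k_{\mathrm B}T}

\begin{document}

\title{Dynamic Stark shift in a Bose-Einstein condensate of photons to all orders in the photon interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic Stark shift of an atom in an interacting photon gas at thermal equilibrium is determined without the Bogoliubov approximation. It equals the shift produced by monochromatic light of the same local intensity at the frequency of the chemical potential, up to a remainder that is bounded with optimal constants at every temperature, in any trap and for any interaction strength. A high-lying atom is shifted by the ponderomotive energy, so the predicted enhancement by the ratio of the speeds of light and sound does not occur. The law is then extended to all orders in the atom-field coupling. At fixed Rabi frequency and time, the atom evolves as in a classical monochromatic field of random amplitude, with an error inversely proportional to the local photon number. This rate is optimal.
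\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensation (BEC) requires a conserved particle number, which blackbody radiation lacks. Klaers \emph{et al.} \cite{klaers} supplied an effective conservation law by thermalizing light in a dye-filled microcavity, and observed BEC of photons at room temperature. Such a condensate has a nonzero chemical potential $\mu$, a repulsive effective interaction, and number statistics that can be grand canonical \cite{schmitt}.

An atom probes the light around it through its level shifts. In a high-frequency wave a high-lying level moves by the ponderomotive energy \cite{avan}. In blackbody radiation at 300~K it moves by about 2.4~kHz \cite{farley}, with multipole corrections that have recently been worked out \cite{potvliege}. For a photon condensate, Zhang \emph{et al.} \cite{zhang} obtained a shift that reduces to the Lamb shift at zero temperature. Fan, Yin, and Cheng \cite{fan} then predicted that the dynamic Stark shift of a high-lying atom is multiplied by $F_{\rm BEC}=\sqrt2\,c/\tilde c\sim10^4$--$10^5$, where $\tilde c$ is the sound velocity. That prediction, like the later theory of impurities in fluids of light \cite{vashisht}, rests on the Bogoliubov approximation. Results valid to all orders in the atom-field coupling concern fields without self-interaction. They include Mollow's transformation \cite{mollow}, quasi-classical limit theorems \cite{cfo,cffm}, studies of convergence in the Rabi model \cite{coleman}, and phase-space averages in strong-field optics \cite{gorlach,gothelf}.

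In this paper we treat the photon interaction exactly. We obtain the shift of an arbitrary atom with a sharp error bound [Eq.~\eqref{main1}], the shift of a high-lying atom for arbitrarily narrow lines [Eqs.~\eqref{main2a} and \eqref{main2b}], and the atomic dynamics to all orders in the coupling [Eq.~\eqref{main3}]. The bounds require neither weak interaction nor long-range order, and their constants do not depend on the size of the system. To our knowledge, no such bounds were previously available for an interacting photon gas.

In Sec.~II we define the model and derive the properties of its thermal state that we need. The Stark shift is obtained in Sec.~III. Section~IV compares the results with Bogoliubov theory and gives numerical estimates, and Sec.~V concludes. We set $\hbar=1$ and $\beta=1/\kT$.

\section{Interacting photon system}

\subsection{Microcavity resonator}

Photons of one longitudinal order and one polarization form a two-dimensional Bose gas,
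\begin{align}
H_{\rm ph}={}&\int\dd^2r\,\Psi^\dagger(\bm r)\,h\,\Psi(\bm r)
+\frac12\iint\dd^2r\,\dd^2r'\,v(\bm r-\bm r')\nonumber\\
&\times\Psi^\dagger(\bm r)\Psi^\dagger(\bm r')\Psi(\bm r')\Psi(\bm r),
\label{H}
\end{align}
where $h=\omega_c-\nabla^2/2m_\gamma+V_{\rm tr}$. Here $\omega_c$ is the cutoff frequency, $m_\gamma$ the effective mass, and $V_{\rm tr}\ge0$ the trap. The potential $v\ge0$ is even, bounded and integrable, with integral $v_0$. The state is
\begin{equation}
\rho=e^{-\beta K}/Z,\qquad K=H_{\rm ph}-\mu N,
\end{equation}
and we assume that $Z$ and $\langle N^3\rangle$ are finite.

In the dipole approximation the atom couples to one linear combination of the cavity modes,
\begin{equation}
\psi=\int\dd^2r\,f^*(\bm r)\Psi(\bm r),\qquad[\psi,\psi^\dagger]=1 .
\end{equation}
The normalized function $f$ lies in the domain of $h$. It contains the mode amplitudes at the atom and the paraxial cutoff. We call $\bar n=\langle\psi^\dagger\psi\rangle$ the local photon number. With $\psi(s)=e^{iKs}\psi e^{-iKs}$, number conservation gives the physical time dependence
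\begin{equation}
e^{iH_{\rm ph}s}\psi e^{-iH_{\rm ph}s}=e^{-i\mu s}\psi(s).
\label{carrier}
\end{equation}

\subsection{Emission spectrum}

Let $|j\rangle$ be joint eigenstates of $K$ and $N$, with eigenvalues $K_j$ and Gibbs weights $w_j$. Put $\psi_{jl}=\langle j|\psi|l\rangle$ and $E_{jl}=K_l-K_j$, so that $w_j=w_le^{\beta E_{jl}}$. The exact local emission spectrum is the positive measure
\begin{equation}
S(\dd E)=\sum_{j,l}w_l|\psi_{jl}|^2\,\delta(E-E_{jl})\,\dd E .
\end{equation}
The photon removed in such a transition has energy $\mu+E$. Inserting complete sets of states gives
\begin{align}
\int S(\dd E)&=\bar n,\label{s0}\\
\int(e^{\beta E}-1)S(\dd E)&=\langle[\psi,\psi^\dagger]\rangle=1,\label{s1}\\
\int E(e^{\beta E}-1)S(\dd E)&=\langle[[\psi,K],\psi^\dagger]\rangle\equiv W.\label{s2}
\end{align}
The sums converge absolutely because $[\psi,K]$ is bounded by a multiple of $(N+1)^{3/2}$. These sum rules, and their use for inequalities, are standard \cite{falk,stringari,freericks}.

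Although $S$ is a many-body quantity, $W$ involves only the one-body density matrix:
\begin{align}
W={}&\langle f|h|f\rangle-\mu+\iint\dd^2r\,\dd^2r'\,v(\bm r-\bm r')\nonumber\\
&\times\big[|f(\bm r)|^2n(\bm r')+f^*(\bm r)f(\bm r')\langle\Psi^\dagger(\bm r')\Psi(\bm r)\rangle\big].\nonumber
\end{align}
Let $n_{\max}$ be the supremum of the photon density $n(\bm r)$. Since $|\langle\Psi^\dagger(\bm r')\Psi(\bm r)\rangle|\le n_{\max}$, the Cauchy-Schwarz inequality gives
\begin{equation}
W\le\langle f|h|f\rangle-\mu+2v_0n_{\max}.
\label{Wbound}
\end{equation}
Thus $W$ is at most the paraxial bandwidth plus a mean-field energy. The integrand of Eq.~\eqref{s2} is non-negative, and so for any $E_0>0$
\begin{equation}
S(E\le-E_0)\le\frac{W}{E_0(1-e^{-\beta E_0})}.
\label{tail}
\end{equation}

The dye may be included in the Gibbs state, with $N$ counting all excitations. A rotating-wave dye coupling is linear in the photon operators and drops out of the double commutator. Equation~\eqref{Wbound} and the bounds below then hold unchanged.

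\subsection{States of definite local amplitude}

For the all-order result we split $\rho$ into parts in which $\psi$ is almost a number. Let $|z\rangle$ be a coherent state of the mode $\psi$, tensored with the identity on all other degrees of freedom. Define
\begin{equation}
\Pi_z=\frac{|z\rangle\langle z|}{\pi},\quad
\rho_z=\rho^{1/2}\Pi_z\rho^{1/2},\quad Q(z)=\Tr\rho_z .
\end{equation}
Then $\int\dd^2z\,\rho_z=\rho$, and $Q$ is the Husimi distribution of the mode. Decompositions of this type are used in thermal sampling \cite{white}.

The control parameter is the Wigner-Yanase skew information \cite{wy},
\begin{equation}
I=\|[\psi,\rho^{1/2}]\|_2^2=\sum_{j,l}|\psi_{jl}|^2(\sqrt{w_j}-\sqrt{w_l})^2,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Its relation to transport between Husimi distributions, which underlies Eq.~\eqref{lip} below, is due to De Palma and Trevisan \cite{dpt}. In all sums we write $x=\beta E_{jl}/2$, so that
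\begin{align}
w_j-w_l&=2\sqrt{w_jw_l}\,\sinh x,\nonumber\\
(\sqrt{w_j}-\sqrt{w_l})^2&=2\sqrt{w_jw_l}\,(\cosh x-1).\nonumber
\end{align}
From $2(\cosh x-1)\le x\sinh x$ and Eq.~\eqref{s2},
\begin{equation}
I\le\beta W/4 .
\label{Ibound}
\end{equation}
For a time $s\ge0$ we put $\tau=2s/\beta$ and $\Lambda(s)=(1+I)(1+\tau^2)$. Three estimates are needed.

\emph{Mean-square deviation.} Since $\psi|z\rangle=z|z\rangle$,
\begin{align}
\sigma^2(s)&\equiv\int\dd^2z\,\Tr\big[(\psi(s)-z)^\dagger(\psi(s)-z)\rho_z\big]\nonumber\\
&=\|\psi(s)\rho^{1/2}-\rho^{1/2}\psi\|_2^2\nonumber\\
&=\sum_{j,l}2|\psi_{jl}|^2\sqrt{w_jw_l}\,(\cosh x-\cos\tau x)\nonumber\\
&\le(1+\tau^2)I .
\label{sigma}
\end{align}
The last step uses $1-\cos\tau x\le\tau^2x^2/2\le\tau^2(\cosh x-1)$. Reversing the order of $\psi(s)-z$ and its adjoint gives $\sigma^2(s)+1$, which is at most $\Lambda(s)$.

\emph{Slowly varying observables.} Let $G(z)$ be a bounded complex function with Lipschitz constant $L$, and put $\hat G=\int\dd^2z\,G(z)\Pi_z$. The map $B\mapsto\langle z'|B|z\rangle/\pi$ is an isometry from Hilbert-Schmidt operators into square-integrable operator-valued functions of $(z,z')$. Its adjoint is a contraction, and it sends $[G(z')-G(z)]\langle z'|\rho^{1/2}|z\rangle/\pi$ to $[\hat G,\rho^{1/2}]$. Therefore
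\begin{align}
\|[\hat G,\rho^{1/2}]\|_2^2&\le L^2\iint\dd^2z\,\dd^2z'\,|z'-z|^2\Tr(\Pi_{z'}\rho_z)\nonumber\\
&=L^2(I+1).
\label{lip}
\end{align}
Here we used $\int\dd^2z'|z'-z|^2\Pi_{z'}=(\psi-z)(\psi-z)^\dagger$ and $\sigma^2(0)=I$. In addition, $[\psi,\Pi_z]=-\partial_{z^*}\Pi_z$. Integration by parts shows that $[\psi,\hat G]$ is the operator associated with $\partial_{z^*}G$, and so $\|[\psi,\hat G]\|\le L$.

\emph{Mean deviation.} Consider
\begin{align}
J_s[G]&\equiv\int\dd^2z\,G(z)\Tr[(\psi(s)-z)\rho_z]\nonumber\\
&=\Tr\big[(\psi(s)\rho^{1/2}-\rho^{1/2}\psi)\,\hat G\rho^{1/2}\big]\nonumber\\
&=\sum_{j,l}\psi_{jl}\hat G_{lj}\sqrt{w_jw_l}\,(e^{-i\tau x}-e^{x}).\nonumber
\end{align}
Write $e^{-i\tau x}-e^x=-(1+i\tau)\sinh x+k(x)$, where
\begin{equation*}
k(x)=(e^{-i\tau x}-1+i\tau x)-(\cosh x-1)+i\tau(\sinh x-x).
\end{equation*}
Both $x^2/2$ and $|\sinh x-x|$ are at most $\cosh x-1$. Hence $|k(x)|\le(1+\tau+\tau^2)(\cosh x-1)$.

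The term with $\sinh x$ sums to $-\frac12(1+i\tau)\langle[\psi,\hat G]\rangle$. By the Cauchy-Schwarz inequality, the term with $k$ is at most $\frac12(1+\tau+\tau^2)\sqrt I\,\|[\hat G,\rho^{1/2}]\|_2$. Using $1+\tau+\tau^2\le\frac32(1+\tau^2)$ and $\sqrt{I(I+1)}\le I+\frac12$, we find
\begin{align}
|J_s[G]|&\le\tfrac12L\Big[\sqrt{1+\tau^2}+(1+\tau+\tau^2)\sqrt{I(I+1)}\Big]\nonumber\\
&\le L\,\Lambda(s).
\label{J}
\end{align}
The bound involves only the variation of $G$, and not its size. This is what will give the optimal rate in Sec.~III\,C.

\section{Dynamic Stark shift}

The atom and the gas are described by
\begin{equation}
H=H_{\rm at}+H_{\rm ph}+D\psi+D^\dagger\psi^\dagger ,
\label{Hsys}
\end{equation}
where $D$ acts on the atom. A Hermitian $D$ gives the full dipole coupling, including the counter-rotating terms.

\subsection{Arbitrary atom}

Let $|a\rangle$ be the level of interest and $\omega_{ba}=E_b-E_a$. We define the shift in the usual way, by second-order perturbation theory in $D$, but with the exact eigenstates of $H_{\rm ph}$. A linewidth $\gamma>0$ replaces each energy denominator $1/y$ by $\ell(y)=y/(y^2+\gamma^2)$. Absorption has the weight $S$ and emission has the weight $e^{\beta E}S$. The thermal average is therefore $\Delta E^{\rm AC}+\Delta E^{\rm Lamb}$, with
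\begin{align}
\Delta E^{\rm AC}&=\int\chi(\mu+E)\,S(\dd E),\label{AC}\\
\Delta E^{\rm Lamb}&=\int\chi_{\rm L}(\mu+E)(e^{\beta E}-1)\,S(\dd E),
\end{align}
where
\begin{align}
\chi_{\rm L}(\omega)&=-\sum_b|D_{ab}|^2\ell(\omega+\omega_{ba}),\nonumber\\
\chi(\omega)&=\chi_{\rm L}(\omega)+\sum_b|D_{ba}|^2\ell(\omega-\omega_{ba}).\nonumber
\end{align}
The function $\chi(\omega)$ is the ordinary light shift per photon of frequency $\omega$. Let $M_1=\sup|\chi'|$ and $M_2=\sup|\chi''|$.

Subtract from Eq.~\eqref{AC} the sum rule \eqref{s0} times $\chi(\mu)$ and the sum rule \eqref{s1} times $\kT\chi'(\mu)$. With $q(E)=[\chi(\mu+E)-\chi(\mu)]/E$, what remains is exactly
\begin{align}
R&=\int\mathcal K(E)\,E(e^{\beta E}-1)\,S(\dd E),\nonumber\\
\mathcal K(E)&=q(E)\Big[\frac1{e^{\beta E}-1}-\frac1{\beta E}\Big]+\frac{q(E)-\chi'(\mu)}{\beta E}.\nonumber
\end{align}
The bracket lies between $-1$ and $0$. Also $|q|\le M_1$ and $|q-\chi'(\mu)|\le M_2|E|/2$. The measure multiplying $\mathcal K$ is positive and has total mass $W$. We thus obtain the first result,
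\begin{equation}
\boxed{\begin{gathered}
\Delta E^{\rm AC}=\bar n\,\chi(\mu)+\kT\chi'(\mu)+R,\\
|R|\le W\big(M_1+\tfrac12\kT M_2\big).
\end{gathered}}
\label{main1}
\end{equation}
The first term is the shift in monochromatic light of frequency $\mu$ and the same local photon number. The modification factor $F_{\rm BEC}=\Delta E^{\rm AC}/[\bar n\chi(\mu)]$ is therefore $1+O(1/\bar n)$ at fixed $W$, $T$ and $\chi(\mu)\ne0$. The same argument gives $|\Delta E^{\rm Lamb}-\chi_{\rm L}(\mu)|\le W\sup|\chi_{\rm L}'|$.

Neither constant in Eq.~\eqref{main1} can be lowered in the class of number-conserving Hamiltonians and bounded smooth $\chi$.

For the first constant, take a single Kerr mode at $T\to0$. Let the ground state of $K$ contain $N$ photons, with removal energy $E_1<0$ and addition energy $E_2>0$ measured from $\mu$. Then $S\to N\delta(E-E_1)\dd E$ and $W\to(N+1)E_2-NE_1$. If $\chi$ has slope $M_1$ on $[\mu+E_1,\mu]$, then $|R|\to N|E_1|M_1$. This approaches $WM_1$ as $E_2\to0$.

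For the second, take an ideal mode, for which $W=\omega_c-\mu$. Choose $\chi(\mu+E)=M_2b^2[1-\cos(E/b)]$ with $W\ll b\ll\kT$. Then $M_1\ll\kT M_2$ and $\bar n\simeq\kT/W$, so that $R\simeq\frac12\kT M_2W$.

\subsection{High-lying atom}

A Rydberg level has many narrow transitions, which make $M_1$ and $M_2$ large. We therefore give a bound without derivatives.

Let the vector potential at the atom be $\mathcal A_0\hat{\bm e}(\psi+\psi^\dagger)$, and let $p$ be the electron momentum along $\hat{\bm e}$. Minimal coupling gives $D=e\mathcal A_0p/m_e$, together with a term quadratic in the field. Since $\langle\psi^2\rangle=0$, the normally ordered part of that term contributes the ponderomotive energy
\begin{equation}
U_p=e^2\mathcal A_0^2\,\bar n/m_e .
\end{equation}
Introduce the atomic measure
\begin{equation*}
\nu(\dd\epsilon)=\frac1{m_e}\sum_b|p_{ba}|^2\delta(\epsilon-\omega_{ba})\,\dd\epsilon ,
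\end{equation*}
which includes the continuum and has mass $P=\langle a|p^2|a\rangle/m_e$. The total Stark shift then obeys
\begin{align}
\frac{\Delta E^{\rm AC}}{U_p}-1=\frac1{\bar n}\iint&\nu(\dd\epsilon)S(\dd E)\nonumber\\
\times&[\ell(\mu+E-\epsilon)-\ell(\mu+E+\epsilon)].
\label{ryd}
\end{align}

Fix $\mu_0>0$ and let $\mu\ge\mu_0$. In the region $|\epsilon|\le\mu_0/4$, $E\ge-\mu_0/2$, both arguments of $\ell$ are at least $\mu_0/4$. Since $|\ell'(y)|\le y^{-2}$, this region contributes at most
\begin{equation}
\eta=\frac{32}{\mu_0^2}\int_{|\epsilon|\le\mu_0/4}|\epsilon|\,\nu(\dd\epsilon).
\label{eta}
\end{equation}
Let $\Gamma$ be the mass of the remaining region under $\nu S/\bar n$. By Eq.~\eqref{tail},
\begin{equation}
\Gamma\le\nu(|\epsilon|>\mu_0/4)+\frac{2WP}{\bar n\mu_0(1-e^{-\beta\mu_0/2})}.
\label{Gamma}
\end{equation}
Because $|\ell|\le1/2\gamma$, we have for every $\mu\ge\mu_0$
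\begin{equation}
\boxed{\big|\Delta E^{\rm AC}/U_p-1\big|\le\eta+\Gamma/\gamma .}
\label{main2a}
\end{equation}

The last term allows for an accidental resonance between a narrow line and a weak spectral component of the gas. Such resonances are rare, however small $\gamma$ is. To see this, tune the cavity by shifting $\omega_c$ and $\mu$ together. This leaves $K$, and hence $S$, unchanged. The remaining region contributes $\operatorname{Re}[C_+(\mu+i\gamma)-C_-(\mu+i\gamma)]$ to Eq.~\eqref{ryd}. Here $C_\pm(\zeta)$ is the integral of $(\zeta+E\mp\epsilon)^{-1}$ against a fixed positive measure of mass $\Gamma$.

We use the classical weak-type inequality for such transforms \cite{loomis} and recall a standard proof. Each $C=C_\pm$ maps the upper half-plane into the lower one. So does $\Phi=\frac\xi2\ln[(\xi+C)/(\xi-C)]$, for any $\xi>0$. Moreover $\zeta\Phi\to\Gamma$ as $\zeta\to i\infty$. The Herglotz representation then gives
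\begin{equation*}
-\int_{-\infty}^{\infty}\operatorname{Im}\Phi(\mu+i\gamma)\,\dd\mu=\pi\Gamma .
\end{equation*}
Wherever $|C|\ge\xi$, the argument of the logarithm has non-positive real part, and so $-\operatorname{Im}\Phi\ge\pi\xi/4$. This can happen only on a set of $\mu$ of length at most $4\Gamma/\xi$.

Applying this to $C_+$ and $C_-$ with $\xi/2$ in place of $\xi$, we find for every $\gamma>0$ and $\xi>0$
\begin{equation}
\boxed{\begin{gathered}
\big|\Delta E^{\rm AC}/U_p-1\big|\le\eta+\xi\quad\text{for all }\mu\ge\mu_0\\
\text{outside a set of length at most }16\,\Gamma/\xi .
\end{gathered}}
\label{main2b}
\end{equation}
For hydrogen the virial theorem gives $P\le2|E_a|$. Since $\eta\le8P/\mu_0$ and $\Gamma\le P$, both vanish as the principal quantum number grows. The modification factor of a high-lying atom tends to one.

\subsection{All orders in the atom-field coupling}

Near resonance, or in an intense field, second order is not enough. Let $H_{\rm at}$ be bounded below and let $\lambda=\|D\|$ be finite. This covers any finite set of levels, and also a Coulomb electron confined to a bounded region in the length gauge. The system starts in $\varrho_0\otimes\rho$, and $\varrho(t)$ is the exact reduced state of the atom. We compare it with $\varrho_z(t)$, the solution starting from $\varrho_0$ under the classical drive
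\begin{equation}
H_z(t)=H_{\rm at}+Dze^{-i\mu t}+D^\dagger z^*e^{i\mu t}.
\label{Hz}
\end{equation}
By convexity it is enough to treat $\varrho_0=|\phi\rangle\langle\phi|$. We fix $t$ and write $\Lambda=\Lambda(t)$.

We work in the interaction picture and put $D_s=e^{-i\mu s}e^{iH_{\rm at}s}De^{-iH_{\rm at}s}$. Let $\mathcal U(t,s)$ and $u_z(t,s)$ be the exact and classical propagators. By Eq.~\eqref{carrier}, their generators differ by
\begin{equation*}
\delta V(s)=D_s[\psi(s)-z]+{\rm H.c.}
\end{equation*}
To an atomic vector $\varphi(z)$ with $\|\varphi(z)\|\le1$ we associate the function
\begin{equation*}
X[\varphi](z)=\pi^{-1/2}\,\varphi(z)\otimes\rho^{1/2}|z\rangle .
\end{equation*}
Such functions belong to the Hilbert space with squared norm $\int\dd^2z\,\|X(z)\|_2^2$, on which physical operators act from the left. They have finite mean photon number and finite mean $|z|^2$. Since $\psi$ is bounded by $N^{1/2}$ and $H_{\rm ph}\ge\omega_cN$, this justifies the differentiations below.

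For $0\le s\le t$, Eq.~\eqref{sigma} gives
\begin{equation}
\|\delta V(s)X[\varphi]\|\le\lambda\big(\sigma+\sqrt{\sigma^2+1}\big)\le2\lambda\sqrt\Lambda .
\label{dV}
\end{equation}
If $\varphi_s$ evolves under $u_z$, then
\begin{equation}
\frac{\dd}{\dd s}\,\mathcal U(s',s)X[\varphi_s]=i\,\mathcal U(s',s)\,\delta V(s)X[\varphi_s].
\label{duh}
\end{equation}
Integrating, we have for any $s,s'\in[0,t]$
\begin{equation}
\|\mathcal U(s',s)X[\varphi]-X[u_z(s',s)\varphi]\|\le2\lambda\sqrt\Lambda\,|s'-s| .
\label{first}
\end{equation}

Now let $O$ be a Hermitian atomic operator with $\|O\|\le1$. Put $\varphi_s=u_z(s,0)\phi$, $Y_s=\mathcal U(t,s)X[\varphi_s]$ and $\Theta(s)=\langle Y_s,OY_s\rangle$. Then $\Theta(0)$ is the exact expectation value of $O$, and $\Theta(t)$ is the classical one averaged over $Q$. By Eq.~\eqref{duh},
\begin{equation*}
\Theta'(s)=2\operatorname{Re}\big\langle\mathcal U(s,t)OY_s,\;i\,\delta V(s)X[\varphi_s]\big\rangle .
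\end{equation*}
Define $\vartheta_s=u_z(s,t)Ou_z(t,0)\phi$. Two applications of Eq.~\eqref{first} show that $\mathcal U(s,t)OY_s$ differs from $X[\vartheta_s]$ by at most $4\lambda\sqrt\Lambda\,(t-s)$. By Eq.~\eqref{dV}, this replacement changes $\Theta'$ by at most $16\lambda^2\Lambda(t-s)$. The term left over contains
\begin{equation*}
\langle X[\vartheta_s],\delta V(s)X[\varphi_s]\rangle=J_s[G_1]+J_s[G_2]^*,
\end{equation*}
with $G_1=\langle\vartheta_s|D_s|\varphi_s\rangle$ and $G_2=\langle\varphi_s|D_s|\vartheta_s\rangle$.

Duhamel's formula gives $\|u_z(s',s)-u_{z'}(s',s)\|\le2\lambda|s'-s||z-z'|$. Thus $\varphi_s$ and $\vartheta_s$ have Lipschitz constants at most $2\lambda s$ and $2\lambda(2t-s)$. Those of $G_1$ and $G_2$ are then at most $4\lambda^2t$. Equation~\eqref{J} now yields
\begin{equation*}
|\Theta'(s)|\le16\lambda^2\Lambda\,(t-s)+16\lambda^2\Lambda\,t .
\end{equation*}
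We integrate over $s$, take the supremum over $O$, and use Eq.~\eqref{Ibound}. In trace norm,
\begin{equation}
\boxed{\begin{gathered}
\Big\|\varrho(t)-\int\dd^2z\,Q(z)\varrho_z(t)\Big\|_1\\
\le24\lambda^2t^2\Big(1+\frac{W}{4\kT}\Big)\big[1+(2\kT t)^2\big].
\end{gathered}}
\label{main3}
\end{equation}
The right-hand side contains the single-photon coupling $\lambda$, whereas the drive has the strength $\lambda\sqrt{\bar n}$. At fixed $\lambda\sqrt{\bar n}$, $W$, $T$ and $t$, the error is $O(1/\bar n)$. In this limit the Stark-shifted levels are the Floquet quasienergies of Eq.~\eqref{Hz}, distributed according to $Q$.

No classical field, however distributed, achieves a better rate. Take one ideal mode, resonant with a two-level atom, and $D=\lambda|2\rangle\langle1|$. With the geometric photon distribution $w_N$, the exact transition probabilities are
\begin{align}
P_{1\to2}&=\sum_Nw_N\sin^2(\lambda t\sqrt N),\nonumber\\
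P_{2\to1}&=\sum_Nw_N\sin^2(\lambda t\sqrt{N+1})=\Big(1+\frac1{\bar n}\Big)P_{1\to2}.\nonumber
\end{align}
In any mixture of unitary two-level evolutions these probabilities are equal. One of them must therefore be wrong by at least $P_{1\to2}/2\bar n$. At fixed $\lambda\sqrt{\bar n}\,t>0$, the probability $P_{1\to2}$ tends to a positive limit as $\bar n\to\infty$.

\section{Results and discussions}

We first explain why the sound velocity gives no enhancement. For this purpose only, we use the Bogoliubov approximation \cite{bogoliubov} for a uniform gas with contact interaction and a pointlike atom. Let $\epsilon_k=k^2/2m_\gamma$, $\epsilon_s=v_0n=m_\gamma\tilde c^{\,2}$ and $E_k=\sqrt{\epsilon_k(\epsilon_k+2\epsilon_s)}$. The amplitudes obey $u_k^2=1+v_k^2=\frac12[1+(\epsilon_k+\epsilon_s)/E_k]$. Per unit area, $(e^{\beta E}-1)S$ has the density
\begin{align}
A(E)&=\int\frac{\dd^2k}{(2\pi)^2}\big[u_k^2\delta(E-E_k)-v_k^2\delta(E+E_k)\big]\nonumber\\
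&=\frac{m_\gamma}{4\pi}\bigg[\operatorname{sgn}E+\frac{|E|}{\sqrt{E^2+\epsilon_s^2}}\bigg].
\end{align}
Its modulus never exceeds the ideal-gas value $m_\gamma/2\pi$. The phonon density of states $E/2\pi\tilde c^{\,2}$ is indeed large. However, it is multiplied by $u_k^2\simeq m_\gamma\tilde c^{\,2}/2E$, and $\tilde c$ cancels.

Reference~\cite{fan} replaces the Bogoliubov amplitude by a constant. It also lets the field oscillate at the phonon frequency, without the carrier $e^{-i\mu s}$ of Eq.~\eqref{carrier}. The resulting shift diverges as $v_0\to0$ at fixed density, which Eq.~\eqref{main1} excludes. Equation~\eqref{main1} also shows that the Stark shift survives at $T=0$, in contrast to Ref.~\cite{zhang}.

The small correction that does exist has a closed form at $T=0$. Take a single transition at $\omega_0=\mu+\delta$, so that $\chi(\omega)\propto1/(\omega-\omega_0)$ as $\gamma\to0$. Apart from the condensate line, $S=|A(E)|\dd E$ on $E<0$. Put $E=-\epsilon_s\sinh\theta$, $\delta=\epsilon_s\sinh\alpha$ and $\tilde g=m_\gamma v_0$. Partial fractions in $e^{-\theta}$ then give
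\begin{align}
F_{\rm BEC}&=1-\frac{\tilde g}{4\pi}\,{\rm P}\!\int_0^\infty\frac{e^{-\theta}\sinh\theta\,\dd\theta}{\sinh\theta+\sinh\alpha}\nonumber\\
&=1-\frac{\tilde g}{4\pi}\Big\{1+\tanh\alpha\,\big[e^{\alpha}\ln|1-e^{-\alpha}|\nonumber\\
&\hspace{8em}+e^{-\alpha}\ln(1+e^{\alpha})\big]\Big\}.
\end{align}
The expression in braces is bounded. It tends to $1$ at resonance and to $0$ at large detuning. For $\tilde g=7\times10^{-4}$, the correction is on the scale $\tilde g/4\pi\approx6\times10^{-5}$.

We next evaluate the exact bounds for the cavity of Ref.~\cite{klaers}. It has $\omega_c\approx2.1$~eV, $m_\gamma\approx6.7\times10^{-36}$~kg, mirror separation $d_0\approx1.46~\mu$m, and the above value of $\tilde g$. As illustrative inputs we take $T=300$~K, a peak density $n=100~\mu{\rm m}^{-2}$, and the paraxial cutoff $f\propto e^{-r^2/2r_0^2}$ with $r_0=0.3~\mu$m. Then $\bar n\simeq4\pi r_0^2n\approx110$. For $\mu\ge\omega_c$, Eq.~\eqref{Wbound} gives $W\le60$~meV.

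Consider the circular state of hydrogen with principal quantum number $n_a=30$. In atomic units $P\le n_a^{-2}$. Since $[H_{\rm at},p]$ is, up to a phase, a component of the Coulomb force,
\begin{align}
P_2\equiv\int\epsilon^2\nu(\dd\epsilon)&\le\langle r_e^{-4}\rangle\nonumber\\
&=\frac1{n_a^5(n_a-\frac12)(n_a-1)(n_a-\frac32)},\nonumber
\end{align}
where $r_e$ is the distance of the electron from the nucleus. We have $\eta\le32\sqrt{PP_2}/\mu_0^2$ and $\nu(|\epsilon|>\mu_0/4)\le16P_2/\mu_0^2$. With $\mu_0=2$~eV this gives
\begin{equation}
\eta\le3\times10^{-4},\qquad\Gamma\le17~\mu{\rm eV}.
\end{equation}
For a line broadened to $\gamma\ge1$~meV, the shift equals $U_p$ to within 2\%. For any linewidth it does so to about 10\%, outside a set of tunings of total length 3~meV. An enhancement by $10^4$ is confined to tunings of total length below 30~neV.

The shift itself is appreciable. At an antinode, with refractive index $n_r=1.33$ and without local-field corrections, it is in SI units
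\begin{equation}
\frac{U_p}{2\pi\hbar}=\frac{e^2n}{2\pi m_e\varepsilon_0n_r^2\omega_cd_0}\approx6~{\rm MHz}.
\end{equation}
This is more than $10^3$ times the blackbody shift, but a laser of the same intensity produces the same value.

What distinguishes condensates in the limit of Eq.~\eqref{main3} is the distribution $Q$. For a two-level atom in the rotating-wave approximation, the lower level moves by
\begin{equation}
\tfrac12\Big[\delta-\operatorname{sgn}\delta\,\sqrt{\delta^2+4\lambda^2|z|^2}\Big],
\end{equation}
whose modulus is at most $\lambda|z|$. Far from resonance the shift is proportional to $|z|^2$. For large $\bar n$ its relative spread is then $\sqrt{g^{(2)}-1}$, where $g^{(2)}=\langle\psi^{\dagger2}\psi^2\rangle/\bar n^2$. The spread therefore separates the bunched and Poissonian regimes observed in Ref.~\cite{schmitt}.

Our results assume grand-canonical equilibrium and the dipole approximation. Mirror loss and slow thermo-optic effects are not included. Equations~\eqref{main1}, \eqref{main2a} and \eqref{main2b} are exact in the photon interaction but of second order in the atom-field coupling. Equation~\eqref{main3} is exact in both, but it is a worst-case bound that grows with time. For the parameters above it does not reach the nanosecond times needed to resolve a megahertz shift, and its role is to establish the high-density limit.

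\section{Conclusion}

We have determined the dynamic Stark shift in an interacting photon gas at equilibrium. The gas acts on an atom as monochromatic light at the chemical potential. The second-order shift obeys this law with a sharp remainder bound, and the full dynamics obeys it with the optimal error $O(1/\bar n)$. For a high-lying atom the shift is the ponderomotive energy, and the factor $\sqrt2\,c/\tilde c$ is replaced by one. Stark spectroscopy in such a cavity would measure the local photon density and the photon statistics. Extending the bounds to a pumped and lossy cavity away from equilibrium remains open.

\end{document}
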